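\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathrm{M}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\uCH}{\underline{\mathrm{CH}}}
\newcommand{\uell}{\underline{\ell}}
\newcommand{\ua}{\underline{\alpha}}
\newcommand{\ub}{\underline{\beta}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\uwt}{\underline{\mathrm{wt}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cl}{\operatorname{cl}}
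\newcommand{\Gr}{\operatorname{Gr}}

\title{Semi-small subalgebras of the Chow ring of a matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We decompose the Chow ring of a matroid orthogonally over an arbitrary subalgebra generated by convex piecewise linear functions on the permutohedral fan, and we compute the length of the decomposition from the rank function. This classifies the subalgebras for which the decomposition is semi-small, and it determines exactly which convex functions satisfy the hard Lefschetz theorem and the Hodge--Riemann relations. The multiplicity of every indecomposable summand is $\gamma$-positive. The same results hold for the augmented Chow ring.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{matroid} $\M$ on a finite set $E$ is given by a nondecreasing submodular function $\rk\colon 2^E\to\mathbb{N}$ with $\rk S\le |S|$ for all $S$. The \emph{closure} $\cl(S)$ is the largest set containing $S$ and having the same rank, and the closed sets are the \emph{flats}. Our matroids are loopless, so that $\varnothing$ is a flat, and $d$ denotes the rank of $E$. For flats $F\subseteq G$, the localization at $G$, the contraction by $F$, and the minor on $G\setminus F$ are written $\M^G$, $\M_F$, and $\M^G_F$. We write $\M|S$ for the deletion of $E\setminus S$.

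Braden, Huh, Matherne, Proudfoot, and Wang \cite{BHMPW} decomposed the Chow ring of $\M$ over the Chow ring of a deletion $\M\setminus i$. Their decomposition is semi-small when $i$ is not a coloop. As a result, certain functions that are convex but not strictly convex satisfy the Hodge--Riemann relations, and this drives their proof of the main theorem of \cite{AHK}.

Our first goal is to replace the Chow ring of $\M\setminus i$ by any subalgebra generated by convex functions. We give an orthogonal decomposition in this generality, together with an exact formula for its failure to be semi-small (Theorem \ref{TheoremDecomposition}). Our second goal is to find all convex functions that satisfy the hard Lefschetz theorem and the Hodge--Riemann relations (Theorem \ref{TheoremKahler}). No realizability is assumed.

\subsection{}
We use real coefficients. For nonempty $E$, the \emph{Chow ring} $\uCH(\M)$ has a generator $x_F$ of degree $1$ for each nonempty proper flat $F$. The relations say that $x_Fx_G=0$ for incomparable $F$ and $G$, and that the elements
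\[
\ua=\sum_{i\in F}x_F\qquad\text{and}\qquad \ub=\sum_{i\notin F}x_F
\]
are independent of $i\in E$. The top degree is $n=d-1$. A \emph{flag} $\F$ is a possibly empty chain of nonempty proper flats, and $x_\F$ is the product of the corresponding generators. The degree map takes the value $1$ on $x_\F$ for every maximal flag, and it defines the Poincar\'e pairing.

A submodular function $z\colon 2^E\to\R$ determines a \emph{convex class}
\[
\uell_z=\sum_F z(F)x_F-z(E)\ua-z(\varnothing)\ub\ \in\ \uCH^1(\M).
\]
These are exactly the classes of the convex piecewise linear functions on the normal fan of the permutohedron. For flats $F\subsetneq G$, a set $I\subseteq G\setminus F$ is a \emph{separator} of $z$ on $[F,G]$ if
\[
z(F\cup I)+z(G\setminus I)=z(F)+z(G).
\]
Taking the minimum over all partitions of $G\setminus F$ into nonempty separators $I$, we put
\[
\rho_z(F,G)=\min\sum_I\big(\rk(F\cup I)-\rk F-1\big).
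\]
The \emph{weight} of a flag $\F=\{F_1\subsetneq\dots\subsetneq F_k\}$ is the integer
\[
\uwt_z(\F)=2k+\sum_{j=0}^k\rho_z(F_j,F_{j+1}),\qquad\text{where $F_0=\varnothing$ and $F_{k+1}=E$.}
\]
The empty flag has weight at most $n$.

Let $R$ be a subalgebra generated by convex classes, and let $\K_R$ be the interior, in $R^1$, of the cone of convex classes that lie in $R^1$. Following \cite{AHL}, a \emph{Lefschetz $R$-module of degree $c$} is a finite-dimensional nonnegatively graded $R$-module $V$ with an $R$-invariant symmetric bilinear form $Q$ such that, for all $\ell\in\K_R$ and $k\le c/2$:
\begin{enumerate}[(1)]\itemsep 3pt
\item $Q$ is nondegenerate, and $Q(V^i,V^j)=0$ unless $i+j=c$.
\item The map $\ell^{c-2k}\colon V^k\to V^{c-k}$ is bijective.
\item The form $(-1)^kQ(x,\ell^{c-2k}y)$ is positive definite on the kernel of $\ell^{c-2k+1}$ in $V^k$.
\end{enumerate}
Let $\Lambda=\R[t]/(t^2)$ be the Chow ring of the projective line with its Poincar\'e pairing. On $V\otimes\Lambda^{\otimes j}$, the algebra $R$ acts through the first factor.

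\begin{theorem}\label{TheoremDecomposition}
Let $R\subseteq\uCH(\M)$ be generated by the classes of submodular functions $z_1,\dots,z_s$, and set
\[
z=z_1+\dots+z_s,\qquad \delta=n-\min_\F\uwt_z(\F).
\]
There are Lefschetz $R$-modules $V_j$ of degree $n-j$, unique up to isomorphism of graded modules, and an isomorphism of graded $R$-modules
\begin{equation}\label{D}
\uCH(\M)\cong V_0\oplus (V_1\otimes\Lambda)\oplus\dots\oplus(V_\delta\otimes\Lambda^{\otimes\delta})\tag{D}
\end{equation}
that carries the Poincar\'e pairing to the orthogonal sum of the pairings on the right. The module $V_\delta$ is nonzero. More precisely, for $0\le e\le\delta$, the lowest degree in which $V_e\oplus\dots\oplus V_\delta$ is nonzero is the least cardinality of a flag of weight at most $n-e$.
\end{theorem}

We call $R$ \emph{semi-small} if $\uCH(\M)$ is itself a Lefschetz $R$-module of degree $n$. By the theorem, $R$ is semi-small if and only if every flag has weight at least $n$. In that case, each flag of weight exactly $n$ splits off a summand.

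\begin{theorem}\label{TheoremSummands}
Suppose that $R$ is semi-small and that $\uwt_z(\F)=n$. Let $W_\F$ be an indecomposable graded $R$-module summand of the ideal $x_\F\uCH(\M)$ that contains $x_\F$. Then
\[
\uCH(\M)=W_\F\oplus W_\F^\perp.
\]
\end{theorem}

For example, let $S_1,\dots,S_m$ be any nonempty subsets of $E$, and let $R$ be generated by the images of the rings $\uCH(\M|S_j)$. A set $I$ is then a separator on $[F,G]$ exactly when each $S_j\cap(G\setminus F)$ is contained in $I$ or disjoint from $I$. For the single set $E\setminus i$, the weight of $\F$ is $n+|\F|-1$ if $i$ is a coloop of a minor $\M_{F_j}^{F_{j+1}}$ of rank at least two, and it is $n+|\F|$ otherwise. Thus $\delta=1$ if $i$ is a coloop of $\M$, and $\delta=0$ if not. In the second case, the flags of weight $n$ are the empty flag and the flags $\{F\cup i\}$ with $F$ a nonempty flat not containing $i$. These index the summands in the decomposition $(\underline{\mathrm{D}}_1)$ of \cite{BHMPW}.

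\begin{corollary}\label{CorollaryGamma}
For any $R$ as in Theorem \ref{TheoremDecomposition}, let $W$ be an indecomposable graded $R$-module with lowest degree $0$ and highest degree $r$. Let $m_k$ be the multiplicity of the shifted module $W[-k]$ as a summand of $\uCH(\M)$. Then there are nonnegative integers $\gamma_i$ such that
\[
\sum_k m_kt^k=\sum_{0\le n-r-2i\le\delta}\gamma_i\,t^i(1+t)^{n-r-2i}.
\]
\end{corollary}

Amini, Huh, and Larson \cite{AHL} proved a decomposition theorem for abstract Lefschetz modules, which we use throughout. It shows that the sequence $m_k$ is symmetric and unimodal, but it does not determine $\delta$. For $R=\R$, Corollary \ref{CorollaryGamma} is the $\gamma$-positivity of the Hilbert series of the Chow ring, which was obtained in \cite{FMSV} by iterating the decomposition of \cite{BHMPW}. We borrow that iteration.

\subsection{}
The same weights determine the exact range of the K\"ahler package among convex classes.

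\begin{theorem}\label{TheoremKahler}
Let $z$ be submodular, let $\ell=\uell_z$, and let $k\le n/2$. The following are equivalent.
\begin{enumerate}[(1)]\itemsep 5pt
\item (Hard Lefschetz theorem) For every $j\le k$, multiplication by $\ell^{n-2j}$ is an isomorphism from $\uCH^j(\M)$ to $\uCH^{n-j}(\M)$.
\item (Hodge--Riemann relations) For every $j\le k$, the form $(-1)^j\deg(\ell^{n-2j}xy)$ is positive definite on the kernel of $\ell^{n-2j+1}$ in $\uCH^j(\M)$.
\item For every flag $\F$ with $|\F|\le k$, we have $\ell^{n-2|\F|}x_\F\neq0$.
\item For every flag $\F$ with $|\F|\le k$, we have $\uwt_z(\F)\ge n$.
\end{enumerate}
\end{theorem}

The case $k=0$ follows from a theorem of Eur, Fink, and Larson, who identified $\rho_z(\varnothing,E)$ with the numerical dimension of $\ell$ \cite[Theorem 4.2]{EFL}. For a semiample line bundle on a smooth complex projective variety, de Cataldo and Migliorini showed that the hard Lefschetz theorem is equivalent to semi-smallness \cite{dCM}, and Hu proved a version in bounded degrees \cite[Theorem 1.2]{Hu}. These criteria apply to matroids realizable over $\mathbb{C}$, and they involve all subvarieties of the wonderful variety. Theorem \ref{TheoremKahler} says that the boundary strata suffice, and that the resulting criterion is valid for every matroid. This is so even though the kernel of $\ell^{n-2j}$ need not be spanned by the monomials it contains (Remark \ref{RemarkHidden}). We account for the additional kernel using matroid matching.

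\subsection{}
The \emph{augmented Chow ring} $\CH(\M)$ has generators $x_F$ for all proper flats $F$, including the empty flat, and generators $y_i$ for $i\in E$. The relations are
\[
y_i=\sum_{i\notin F}x_F,\qquad y_ix_F=0\ \text{ for $i\notin F$},\qquad x_Fx_G=0\ \text{ for incomparable $F$ and $G$}.
\]
Its top degree is $n=d$. The convex piecewise linear functions on the normal fan of the stellahedron give the \emph{convex classes}
\[
\ell_z=\sum_F\big(z(F)-z(E)\big)x_F,
\]
where $z$ is submodular and nonincreasing \cite[Section 3]{EHL}. In this setting, a flag is a chain $\F=\{F_1\subsetneq\dots\subsetneq F_k\}$ of proper flats. With $F_{k+1}=E$, its weight is
\[
\wt_z(\F)=2k+\rk\{i\in F_1\mid z(F_1\setminus i)>z(F_1)\}+\sum_{j=1}^k\rho_z(F_j,F_{j+1}).
\]

\begin{theorem}\label{TheoremAugmented}
Theorems \ref{TheoremDecomposition}, \ref{TheoremSummands}, and \ref{TheoremKahler} and Corollary \ref{CorollaryGamma} hold for $\CH(\M)$ and nonincreasing submodular functions, with $n=d$ and with $\ell_z$ and $\wt_z$ in place of $\uell_z$ and $\uwt_z$.
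\end{theorem}

In particular, the multiplicities of the intersection cohomology modules of \cite{Singular} in the decomposition of $\CH(\M)$ over the graded M\"obius algebra are $\gamma$-positive.

Two limitations should be noted. We do not list all the indecomposable summands of the modules $V_j$ for general $R$, as is done for one deletion in \cite{BHMPW}. Also, convexity always refers to the complete fan, as in \cite{BHMPW}, and we do not treat functions that are only locally convex on the Bergman fan.

\section{Convex classes and Lefschetz modules}\label{SectionPreliminaries}

This section gathers the facts that we use from earlier work. Sections \ref{SecSeparators}--\ref{SecTruncation} concern submodular functions and maps between Chow rings, and Sections \ref{SecStrings} and \ref{SecAHL} concern Lefschetz modules. The letter $A$ denotes either $\uCH(\M)$ or $\CH(\M)$, and $n$ is its top degree. In statements about both rings, we omit the underlines from $\uell_z$ and $\uwt_z$.

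\subsection{Separators}\label{SecSeparators}
Adding a function of the form $S\mapsto c+\sum_{i\in S}c_i$ to $z$ changes neither $\uell_z$ nor the separators. We call such functions \emph{affine}. The separators of $z$ on $[\varnothing,E]$ are the unions of blocks of a partition $\pi(z)$ of $E$, and
\begin{equation}\label{EqDirectSum}
z(S)-z(\varnothing)=\sum_{B\in\pi(z)}\big(z(S\cap B)-z(\varnothing)\big)\quad\text{for all $S\subseteq E$.}
\end{equation}
See \cite[Section 3.3]{Fujishige}. It follows that a union of blocks meets $G\setminus F$ in a separator on $[F,G]$.

\begin{lemma}\label{LemmaNormalize}
After adding an affine function, a submodular function is nonnegative and vanishes exactly on its separators on $[\varnothing,E]$.
\end{lemma}

\begin{proof}
Assume that $z(\varnothing)=0$, and consider the base polytope, defined by $v(S)\le z(S)$ for all $S$ and $v(E)=z(E)$. On this polytope, $v(S)=\sum_{i\in S}v_i$ has maximum $z(S)$ and minimum $z(E)-z(E\setminus S)$. If $v$ is in the relative interior, then $v(S)=z(S)$ exactly when these two numbers agree. Thus $z-v$ has the required property.
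\end{proof}

\subsection{Pullback and pushforward maps}\label{SecMaps}
We recall some maps from \cite[Sections 2 and 3]{BHMPW}. For a generator $x_F$ of $A$, put
\[
A_F=\uCH(\M_F)\otimes\uCH(\M^F)\qquad\text{or}\qquad A_F=\uCH(\M_F)\otimes\CH(\M^F),
\]
according to whether $A$ is the Chow ring or the augmented Chow ring. There is a surjective algebra homomorphism $\varphi_F\colon A\to A_F$, and there is an injective $A$-module homomorphism $\psi_F\colon A_F\to A$ of degree $1$ that commutes with the degree maps. The composition $\psi_F\varphi_F$ is multiplication by $x_F$. The formulas for $\varphi_F$ on generators give
\begin{equation}\label{EqRestriction}
\varphi_F(\ell_z)=\uell_{z_F}\otimes1+1\otimes\ell_{z^F},
\end{equation}
where $z_F(S)=z(F\cup S)$ and $z^F$ is the restriction of $z$ to the subsets of $F$. By iteration, the ideal $x_\F A$ is isomorphic to $A_\F[-|\F|]$, where $A_\F$ is the tensor product of the rings of the successive minors of $\F$. In particular, $x_\F\neq0$.

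The K\"ahler package of \cite{AHK,BHMPW} says that $A$ is a Lefschetz $A$-module of degree $n$.\footnote{The results of \cite{BHMPW} are stated over $\mathbb{Q}$, and their proofs apply over $\R$. See also \cite[Section 1]{AHL}.} Strict convexity passes to stars, and the K\"ahler package passes to tensor products \cite[Proposition 7.7]{AHK}. Hence $A_\F$ is a Lefschetz $A$-module of degree $n-|\F|$.

For nonempty $S\subseteq E$, composing the deletion maps gives a homomorphism $\theta_S$ from the corresponding ring of $\M|S$ to $A$, with $\theta_S(x_G)=\sum_{F\cap S=G}x_F$. It takes the class of a function $w$ on $2^S$ to the class of $X\mapsto w(X\cap S)$. Its image $A(S)$ is therefore generated by convex classes. We put $A(\varnothing)=\R$. All summands in the semi-small decompositions of \cite{BHMPW}, including those for a coloop, are generated in degree $0$ or $1$. Consequently,
\begin{equation}\label{EqGeneration}
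A(S)^2=A(S\setminus i)^1\cdot A(S)^1\quad\text{for $i\in S$,}
\end{equation}
where the superscripts indicate graded pieces.

\begin{lemma}\label{LemmaVanishing}
For every flag $\F$, we have $\ell_z^{\,\wt_z(\F)-2|\F|+1}x_\F=0$.
\end{lemma}

\begin{proof}
By \eqref{EqRestriction}, it suffices to treat the empty flag. In the Chow ring, partition $E$ into separators $I$. By \eqref{EqDirectSum}, the class $\uell_z$ is a sum of one element from each $A(I)^1$, and $A(I)$ vanishes above degree $\rk I-1$. This gives the assertion.

In the augmented Chow ring, put $S=\{i\mid z(E\setminus i)>z(E)\}$. Since $z$ is submodular and nonincreasing, adding an element outside $S$ to a set does not change the value of $z$. Thus $z(X)=z(X\cap S)$ for all $X$. So $\ell_z$ lies in $A(S)$, which vanishes above degree $\rk S$.
\end{proof}

\subsection{Principal truncations}\label{SecTruncation}
For nonempty $S\subseteq E$, the function with value $-1$ on sets containing $S$ and $0$ on other sets is submodular. Its class is the simplicial generator of \cite{BES},
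\[
h_S=\ua-\sum_{S\subseteq F}x_F\ \in\ \uCH^1(\M).
\]
It vanishes if $\rk S=1$, and for a pair of elements we have
\begin{equation}\label{EqPair}
h_{\{u,v\}}=\sum_{u\in F,\ v\notin F}x_F.
\end{equation}
If $p$ is an independent pair, the \emph{principal truncation} $\T_p\M$ is the loopless matroid on $E$ in which a set $X$ has rank $\rk X-1$ if $p\subseteq\cl(X)$, and has rank $\rk X$ otherwise. Its flats are flats of $\M$. Setting the generators of the other flats to zero gives a surjection $\iota\colon\uCH(\M)\to\uCH(\T_p\M)$, and $\deg(h_px)=\deg(\iota x)$ by \cite[Theorem 3.2.3]{BES}. By Poincar\'e duality, $\iota$ induces an isomorphism
\begin{equation}\label{EqTruncation}
\uCH(\M)/\operatorname{ann}(h_p)\cong\uCH(\T_p\M).
\end{equation}
By \eqref{EqPair}, it takes $h_q$ to $h_q$ for every pair $q$.

\subsection{Strings}\label{SecStrings}
A finite-dimensional graded $\R[\ell]$-module $V$ is a direct sum of cyclic modules. We say that $V$ has a \emph{string} $[a,b]$ if one of these has lowest degree $a$ and highest degree $b$. We use two facts.
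\begin{enumerate}\itemsep 3pt
\item[(S1)] If $b\ge a$, an element of $V^a$ annihilated by $\ell^{b-a+1}$ lies in the sum of the strings $[a',b']$ with $a'\le a$ and $b'\le b$.
\item[(S2)] Under $\ell\otimes1+1\otimes\ell$, every string $[a,b]$ of the tensor product of $[a_1,b_1]$ and $[a_2,b_2]$ satisfies $a\ge a_1+a_2$ and $a+b=a_1+b_1+a_2+b_2$.
\end{enumerate}
The first is immediate, and the second is the Clebsch--Gordan rule.

The \emph{perverse filtration} $P_jV$ is the sum of the strings with $a+b\le j$. By (S1), it does not depend on the decomposition, and an $\R[\ell]$-linear map of degree $k$ sends $P_j$ into $P_{j+2k}$. Put $\Gr_jV=P_jV/P_{j-1}V$. A homogeneous operator $f$ of degree $k$ that commutes with $\ell$ induces a map $\Gr_jV\to\Gr_{j+2k}V$, written $x\mapsto f*x$. Since $\ell$ preserves $P_j$, we have $\ell*x=0$.

\subsection{The decomposition theorem}\label{SecAHL}
We need the following results of Amini, Huh, and Larson \cite[Section 1]{AHL}.

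\begin{theorem}\label{TheoremAHL}
Let $B\subseteq C$ be subalgebras of $A$ generated by convex classes, and let $(V,Q)$ be a Lefschetz $C$-module of degree $c$. Let $\eta\in\K_C$, and define the perverse filtration using any $\ell\in\K_B$.
\begin{enumerate}[(1)]\itemsep 3pt
\item An indecomposable graded $B$-module summand of $V$ with lowest degree $a$ and highest degree $b$ admits a form that makes it a Lefschetz $B$-module of degree $a+b$.
\item Each $P_j$ is a $B$-submodule, and $Q(P_i,P_j)=0$ for $i+j<2c$.
\item For $j\le c$, the map $\eta^{c-j}*\colon\Gr_jV\to\Gr_{2c-j}V$ is bijective.
\item For $j\le c$, the kernel of $\eta^{c-j+1}*$ on $\Gr_jV$, with the form induced by $Q(x,\eta^{c-j}y)$, is a Lefschetz $B$-module of degree $j$.
\end{enumerate}
\end{theorem}

Note that the sum of any finite set of convex classes generating $B$ belongs to $\K_B$.

\section{Flags from matroid matchings}\label{SectionMatching}

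In this section, we fix a partition $\pi$ of $E$ and construct flags of small weight. A \emph{$\pi$-pair} is a two-element subset of a block. Minors of $\M$ carry the induced partitions. For a loopless matroid $\N$ on a nonempty subset of $E$, put
\[
\rho_\pi(\N)=\min\sum_I(\rk_\N I-1),
\]
where the minimum is over the partitions of the ground set into unions of induced blocks. For a flag of $k$ nonempty proper flats of $\M$, put
\[
\wt_\pi(\M,\F)=2k+\sum_{j=0}^k\rho_\pi\big(\M_{F_j}^{F_{j+1}}\big).
\]
By Section \ref{SecSeparators}, we have
\begin{equation}\label{EqCompare}
\uwt_z(\F)\le\wt_{\pi(z)}(\M,\F).
\end{equation}

\begin{lemma}\label{LemmaLift}
If $p$ is an independent $\pi$-pair and $\F$ is a flag of $\T_p\M$, then
\[
\wt_\pi(\M,\F)\le\wt_\pi(\T_p\M,\F)+1.
\]
\end{lemma}

\begin{proof}
Let $F\subsetneq G$ be the consecutive members of $\F\cup\{\varnothing,E\}$ with $p\not\subseteq F$ and $p\subseteq G$. If $\rk(F\cup p)$ were $\rk F+1$, then $F$ would span $p$ in $\T_p\M$. Hence $p$ is an independent pair of $\N=\M_F^G$. The minor of $\T_p\M$ on $G\setminus F$ is $\T_p\N$, and the other minors of $\F$ are the same for the two matroids. So we must show that $\rho_\pi(\N)\le\rho_\pi(\T_p\N)+1$.

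Choose an optimal partition for $\T_p\N$. Let $I_1,\dots,I_r$ be the parts that span $p$ in $\N$. There is at least one, because $p$ lies in a block. The rank function of $\N/p$ is subadditive, so their union $I$ satisfies
\[
\rk_\N I-2\le\sum_j(\rk_\N I_j-2)=\sum_j(\rk_{\T_p\N}I_j-1).
\]
Every other part has the same rank in both matroids. Merging $I_1,\dots,I_r$ therefore gives the required partition for $\N$.
\end{proof}

A \emph{matching} of size $\nu$ is a set of $\nu$ $\pi$-pairs whose union has rank $2\nu$; see \cite{Lovasz}. Let $\nu(\M)$ be the largest size of a matching. The proof of the next lemma shrinks triangles, in the manner of Edmonds' blossom algorithm \cite{Edmonds}.

\begin{lemma}\label{LemmaMatching}
There is a flag $\F$ of $\M$ with $\wt_\pi(\M,\F)\le2\nu(\M)$.
\end{lemma}

\begin{proof}
We use induction on $d$, and write $\nu=\nu(\M)$. If $\nu=0$, then every block has rank $1$, and the empty flag has weight $0$. If $d\le2\nu+1$, the empty flag again works. Suppose that $\nu\ge1$ and $d\ge2\nu+2$.

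If a flat $F$ of rank $d-2\nu+1$ contains no independent $\pi$-pair, then $\rho_\pi(\M^F)=0$ and $\rho_\pi(\M_F)\le2\nu-2$, so the flag $\{F\}$ works. We may therefore assume that every flat of this rank contains an independent $\pi$-pair. We claim that there are independent elements $u,v,w$ and $\pi$-pairs $p,q,q'$ with
\begin{equation}\label{EqTriangle}
p=\{u,v\},\qquad \cl(q)=\cl\{u,w\},\qquad\cl(q')=\cl\{v,w\}.
\end{equation}

Let $J$ be the union of a matching of size $\nu$, and let $p=\{u,v\}$ be one of its pairs. For any basis $C$ of $\M/J$, the flat $\cl(C\cup u)$ has rank $d-2\nu+1$, and
\begin{equation}\label{EqRank}
\rk(J\cup X)-\rk J=\rk(X\cup u)-1\quad\text{for all $X\subseteq\cl(C\cup u)$.}
\end{equation}
Indeed, $\rk(J\cup X)-\rk(X\cup u)$ is nonincreasing in $X$, and it equals $2\nu-1$ both for $X=\varnothing$ and for $X=\cl(C\cup u)$. Choose an independent $\pi$-pair $q$ in this flat. Maximality of the matching gives $\rk(J\cup q)\le\rk J+1$. By \eqref{EqRank}, it follows that $u\in\cl(q)$ and that $q$ has an element $w\notin\cl(J)$. Thus $\cl(q)=\cl\{u,w\}$.

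Now choose a basis $C'$ of $\M/J$ that contains $w$, and repeat the argument with $v$ and $C'$. We get a $\pi$-pair $q'\subseteq\cl(C'\cup v)$ with $\cl(q')=\cl\{v,w'\}$ for some $w'\notin\cl(J)$. If $w$ and $w'$ had rank two in $\M/J$, replacing $p$ by $q$ and $q'$ would enlarge the matching. Hence the analogue of \eqref{EqRank} for $v$ and $C'$ gives $\rk\{v,w,w'\}=2$. This proves \eqref{EqTriangle}.

The pair $q$ remains independent in $\T_p\M$, so we may form $\M'=\T_q\T_p\M$. Suppose that $\M'$ has a matching of size $\nu$, with union $J'$. Then $J'$ is independent in $\M$, and
\[
\rk_\M(J'\cup\{u,v,w\})=\rk_{\M'}(J'\cup\{u,v,w\})+2\ge2\nu+2.
\]
So two of $u,v,w$ are independent over $J'$. By \eqref{EqTriangle}, one of $p,q,q'$ extends the matching to a matching of size $\nu+1$ in $\M$, which is impossible. Therefore $\nu(\M')\le\nu-1$. By induction, $\M'$ has a flag of weight at most $2\nu-2$, and two applications of Lemma \ref{LemmaLift} finish the proof.
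\end{proof}

We relate matchings to the Chow ring by a straightening argument of the kind used by Feichtner and Yuzvinsky \cite{FY}.

\begin{proposition}\label{PropositionSocle}
Suppose that a nonzero element of $\uCH^a(\M)$ is annihilated by $h_p$ for every $\pi$-pair $p$. Then there is a flag $\F$ with $\wt_\pi(\M,\F)\le2a$, and in particular $|\F|\le a$.
\end{proposition}

\begin{proof}
Let $\overline{A}$ be the quotient of $\uCH(\M)$ by the classes $h_p$ of the $\pi$-pairs. By Poincar\'e duality, $\overline{A}$ is nonzero in degree $d-1-a$.

Put $t_F=-x_F$ for nonempty proper flats, $t_E=\ua$, and $t_\varnothing=1$. Then $h_S=\sum_{K\supseteq S}t_K$ for nonempty $S$, where $K$ runs over flats. For flats $F\subsetneq G$, put
\[
\kappa(F,G)=\rk G-\rk F-\nu(\M_F^G)\ge1.
\]
Extending a largest matching of $\M_F^G$ to a basis, we find $\kappa=\kappa(F,G)$ subsets $S_1,\dots,S_\kappa$ of $G$, each a $\pi$-pair or a singleton, which together with $F$ span $G$. We have
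\[
t_F\prod_{j=1}^\kappa(h_{S_j}-h_G)=t_F\prod_{j=1}^\kappa\ \sum_{K\supseteq S_j,\ K\not\supseteq G}t_K=0.
\]
Indeed, the flats in a nonzero term would form a chain. Its largest member would contain $F$ and every $S_j$ without containing $G$, which is impossible. Each $h_{S_j}$ vanishes in $\overline{A}$, and so
\begin{equation}\label{EqStraighten}
t_F\Big(\sum_{K\supseteq G}t_K\Big)^{\kappa(F,G)}=0\quad\text{in $\overline{A}$.}
\end{equation}

Consider the monomials of degree $d-1-a$ that are nonzero in $\overline{A}$. They have the form
\[
t_{F_1}^{e_1}\cdots t_{F_m}^{e_m},\qquad\varnothing=F_0\subsetneq F_1\subsetneq\dots\subsetneq F_m=E,
\]
with $e_j\ge1$ for $j<m$ and $e_m\ge0$. Choose one that maximizes $\sum_je_j\rk F_j$. If $e_j\ge\kappa(F_{j-1},F_j)$ for some $j$, then \eqref{EqStraighten} expresses it through monomials for which this sum is larger, a contradiction. Thus, writing $\nu_j=\nu(\M_{F_{j-1}}^{F_j})$, we have
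\[
d-1-a\le\sum_{j=1}^m\big(\kappa(F_{j-1},F_j)-1\big)=d-m-\sum_{j=1}^m\nu_j.
\]
Refine the flag $\{F_1,\dots,F_{m-1}\}$ by inserting in each minor the flag from Lemma \ref{LemmaMatching}. The result has weight at most $2(m-1)+2\sum_j\nu_j\le2a$.
\end{proof}

\section{Comparison of strings and flags}\label{SectionComparison}

In this section, we prove the statement on which the main theorems rest. Fix a convex class $\ell=\ell_z$ in $A$. Strings and perverse filtrations are taken with respect to $\ell$.

\begin{proposition}\label{PropositionMain}
The following hold for the Chow ring and for the augmented Chow ring.
\begin{enumerate}[(1)]\itemsep 3pt
\item For every flag $\F$, there is a string $[a,b]$ of $A$ with $a\le|\F|$ and $a+b\le\wt_z(\F)$.
\item For every string $[a,b]$ of $A$, there is a flag $\F$ with $|\F|\le a$ and $\wt_z(\F)\le a+b$.
\end{enumerate}
\end{proposition}

We first adapt to the perverse filtration the argument that deduces the hard Lefschetz theorem from the local Hodge--Riemann relations \cite[Proposition 7.15]{AHK}.

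\begin{lemma}\label{LemmaLocal}
Suppose that $\ell=\sum_Fc_Fx_F$ with all $c_F\ge0$. Let $g$ generate a string $[a,b]$ of $A$ with $j=a+b<n$, and let $\overline{g}$ be its class in $\Gr_jA$. Suppose that no $A_F$ has a string $[a',b']$ with $a'\le a-1$ and $a'+b'\le j-2$. Then
\[
x_F*\overline{g}=0\quad\text{whenever $c_F>0$.}
\]
\end{lemma}

\begin{proof}
Let $\eta\in\K_A$ and $e=n-j\ge1$. We apply Theorem \ref{TheoremAHL} to the Lefschetz $A$-module $A_F$ of degree $n-1$, with $B$ generated by $\ell$. Let $g_F\in\Gr_jA_F$ be the class of $\varphi_F(g)$. It has degree $a$, and it is annihilated by $\ell^{j-2a+1}$.

The element $\eta^e*g_F$ lies in the degree $a+e$ part of $\Gr_{2n-j}A_F$. By Theorem \ref{TheoremAHL}(3), this space is isomorphic to the degree $a-1$ part of $\Gr_{j-2}A_F$, which is zero by hypothesis. Theorem \ref{TheoremAHL}(4) now shows that
\[
q_F=(-1)^a\deg\big(\varphi_F(g^2\eta^{e-1}\ell^{b-a})\big)=(-1)^a\deg\big(x_F\,g^2\eta^{e-1}\ell^{b-a}\big)
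\]
is nonnegative, and that it is zero only if $g_F=0$. On the other hand,
\[
\sum_Fc_Fq_F=(-1)^a\deg\big(g^2\eta^{e-1}\ell^{b-a+1}\big)=0.
\]
If $c_F>0$, it follows that $\varphi_F(g)\in P_{j-1}A_F$. Hence $x_Fg=\psi_F\varphi_F(g)$ lies in $P_{j+1}A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropositionMain}]
Part (1) follows from Lemma \ref{LemmaVanishing} and (S1), since $x_\F\neq0$. We prove part (2) by induction on the rank, first for all Chow rings and then for all augmented Chow rings. Put $j=a+b$. If $j\ge n$, the empty flag works, and this covers the initial cases. Assume that $j<n$.

Suppose that some $A_F$ has a string $[a',b']$ with $a'\le a-1$ and $a'+b'\le j-2$. By \eqref{EqRestriction}, (S2), and induction, there are flags of $\M_F$ and $\M^F$ with total cardinality at most $a-1$ and total weight at most $j-2$. Together with $F$, they form a flag of $\M$ of cardinality at most $a$ and weight at most $j$. We may therefore assume that there is no such string, so that Lemma \ref{LemmaLocal} applies. Let $\overline{g}\in\Gr_jA$ be the nonzero class of degree $a$ in that lemma.

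\smallskip
\emph{The Chow ring.} Normalize $z$ as in Lemma \ref{LemmaNormalize}, so that $\ell=\sum_Fz(F)x_F$, and put $\pi=\pi(z)$. A flat containing exactly one element of a $\pi$-pair is not a separator. By \eqref{EqPair} and Lemma \ref{LemmaLocal},
\[
h_p*\overline{g}=0\quad\text{for every $\pi$-pair $p$.}
\]
Let $C$ be the subalgebra generated by $\ell$ and these classes $h_p$. The element $\eta=\ell+\sum_ph_p$ belongs to $\K_C$, and $\eta*\overline{g}=0$.

Decompose $A$ into indecomposable graded $C$-modules. The perverse filtration and the operator $\eta*$ respect the decomposition. Choose a summand $W$ such that $\overline{g}$ has a nonzero component in $\Gr_jW$, and let $a_0$ and $b_0$ be its lowest and highest degrees. Then $a_0\le a$. By Theorem \ref{TheoremAHL}(1), $W$ is a Lefschetz $C$-module of degree $a_0+b_0$. If we had $j<a_0+b_0$, then Theorem \ref{TheoremAHL}(3), applied to $W$ and the subalgebra generated by $\ell$, would make $\eta*$ injective on $\Gr_jW$. Therefore $a_0+b_0\le j$.

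Choose a nonzero $x\in W^{a_0}$, and choose a sequence of $\pi$-pairs $p_1,\dots,p_s$ of the greatest possible length with $h_{p_1}\cdots h_{p_s}x\neq0$. Then $s\le b_0-a_0$. Applying \eqref{EqTruncation} repeatedly, we see that each $p_i$ is independent after the preceding truncations, and that $x$ has nonzero image in the Chow ring of
\[
\M'=\T_{p_s}\cdots\T_{p_1}\M.
\]
By the maximality of $s$, this image is annihilated by $h_p$ for every $\pi$-pair $p$. Proposition \ref{PropositionSocle} gives a flag $\F$ of $\M'$ with $|\F|\le a_0\le a$ and $\wt_\pi(\M',\F)\le2a_0$. By \eqref{EqCompare} and Lemma \ref{LemmaLift},
\[
\uwt_z(\F)\le\wt_\pi(\M,\F)\le2a_0+s\le a_0+b_0\le j.
\]

\smallskip
\emph{The augmented Chow ring.} Put $S=\{i\mid z(E\setminus i)>z(E)\}$. The coefficient $z(F)-z(E)$ of $x_F$ in $\ell$ is nonnegative, and it is positive if $F\not\supseteq S$. By Lemma \ref{LemmaLocal}, the ideal $\mathfrak{a}$ generated by the $x_F$ with $F\not\supseteq S$ satisfies $\mathfrak{a}*\overline{g}=0$. For $\eta\in\K_A$, Theorem \ref{TheoremAHL}(3) gives $\eta^{d-j}*\overline{g}\neq0$. Thus $A/\mathfrak{a}$ is nonzero in degree $d-j$.

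The algebra $A/\mathfrak{a}$ is generated by the $x_F$ with $F\supseteq\cl(S)$. These elements, with the $y_i$ for $i\notin\cl(S)$, satisfy the defining relations of $\CH(\M_{\cl(S)})$. So $A/\mathfrak{a}$ vanishes above degree $d-\rk S$. We conclude that $\rk S\le j$, and $\rk S$ is the weight of the empty flag.
\end{proof}

\begin{remark}\label{RemarkHidden}
The flag in part (2) detects the existence of a string, but need not describe it. Let $\M$ be the graphic matroid of $K_{2,3}$, let $p_1,p_2,p_3$ be the three paths joining the vertices of degree three, and let $\ell=h_{p_1}+h_{p_2}+h_{p_3}$. Put
\[
\xi=\ua-\sum_{G\text{ contains some }p_j}x_G.
\]
Suppose that $p_j=\{u,v\}$ and that a flat $F$ contains $u$ but not $v$. A flat comparable to $F$ contains $v$ if and only if it contains one of the three pairs, so $x_F\xi=0$. By \eqref{EqPair}, we have $\ell\xi=0$. Every $x_F$ annihilated by $\ell$ has $\rk F\ge2$, and hence $\ua^2x_F=0$. Since $\deg(\ua^2\xi)=1$, the class $\xi$ is not a combination of such monomials.
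\end{remark}

\section{Proofs of the decompositions and the Hodge--Riemann relations}

In this section, we prove the results of the introduction. Each argument applies to both rings, so Theorem \ref{TheoremAugmented} is proved at the same time. We start with one step of the decomposition \eqref{D}.

\begin{lemma}\label{LemmaStep}
Let $B\subseteq C$ be subalgebras of $A$ generated by convex classes, with $C^2=B^1\cdot C^1$. Every Lefschetz $C$-module $(V,Q)$ of degree $c$ is isometric, as a graded $B$-module, to an orthogonal sum $V'\oplus(V''\otimes\Lambda)$, where $V'$ and $V''$ are Lefschetz $B$-modules of degrees $c$ and $c-1$.
\end{lemma}

\begin{proof}
We use the notation of Theorem \ref{TheoremAHL}. Since $\eta^2\in B^1\cdot C^1$ and $B$ preserves the filtration, we have $\eta^2P_j\subseteq P_{j+2}$. So $\eta^2*$ is zero, and Theorem \ref{TheoremAHL}(3) gives $\Gr_jV=0$ for $|j-c|\ge2$. By Theorem \ref{TheoremAHL}(4), the module $\Gr_cV$ is Lefschetz of degree $c$, and $V''=P_{c-1}$ is Lefschetz of degree $c-1$ for the form $Q''(x,y)=Q(x,\eta y)$.

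Since $Q''$ is nondegenerate, the equation $Q''(f(x),y)=Q(\eta x,\eta y)$ defines a $B$-linear map $f\colon V''\to V''$ of degree $1$. Put $\sigma(x)=\eta x-\frac12f(x)$. For $x,y\in V''$, Theorem \ref{TheoremAHL}(2) gives
\[
Q(x,y)=0,\qquad Q(x,\sigma(y))=Q''(x,y),\qquad Q(\sigma(x),\sigma(y))=0.
\]
Thus $x\otimes1+y\otimes t\mapsto x+\sigma(y)$ is a $B$-linear isometric embedding of $V''\otimes\Lambda$ in $V$. Let $V'$ be the orthogonal complement of its image. The space orthogonal to $P_{c-1}$ is $P_c$, by Theorem \ref{TheoremAHL}(2) and a dimension count. So $V'$ lies in $P_c$. It meets $P_{c-1}$ trivially and has the dimension of $\Gr_cV$. It therefore maps isometrically onto $\Gr_cV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremDecomposition} and Corollary \ref{CorollaryGamma}]
Order the elements of $E$. Let $E_m$ consist of the first $m$ elements, and let $R_m$ be generated by $R$ and $A(E_m)$. Then $R_0=R$ and $R_{|E|}=A$, and \eqref{EqGeneration} gives $R_m^2=R_{m-1}^1\cdot R_m^1$. Start with the Lefschetz $A$-module $A$, and apply Lemma \ref{LemmaStep} for $m=|E|,\dots,1$ to every Lefschetz module obtained so far. This produces an isometry of graded $R$-modules
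\[
A\cong\bigoplus_{j\ge0}V_j\otimes\Lambda^{\otimes j},
\]
where $V_j$ is Lefschetz of degree $n-j$.

The class $\ell_z$ belongs to $\K_R$, so every string $[a,b]$ of $V_j$ has $a+b=n-j$. The strings of $A$ are the shifts $[a+i,b+i]$ of these, for $0\le i\le j$. Hence, for $e\ge0$, the following conditions are equivalent:
\begin{enumerate}[(i)]\itemsep 3pt
\item Some $V_j$ with $j\ge e$ is nonzero in a degree at most $k$.
\item The module $A$ has a string $[a,b]$ with $a\le k$ and $a+b\le n-e$.
\end{enumerate}
By Proposition \ref{PropositionMain}, condition (ii) holds if and only if there is a flag of cardinality at most $k$ and weight at most $n-e$. It follows that $V_j=0$ for $j>\delta$, that $V_\delta\ne0$, and that the lowest degrees are as stated.

Let $W$ be as in Corollary \ref{CorollaryGamma}. A summand of $V_j$ satisfies the hard Lefschetz theorem of degree $n-j$. So $W[-i]$ can be a summand of $V_j$ only for $j=n-r-2i$. Let $\gamma_i$ be its multiplicity there. By the Krull--Schmidt theorem, we get the formula in the corollary. The polynomials $t^i(1+t)^{n-r-2i}$ are linearly independent, so the $R$-module $A$ determines the numbers $\gamma_i$. This proves the uniqueness of the $V_j$.
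\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremKahler}]
An element of degree $j$ annihilated by $\ell^{n-2j}$ lies in the kernel in (2) and is isotropic, so (2) implies (1). Since $x_\F\neq0$, (1) implies (3). By Lemma \ref{LemmaVanishing}, (3) implies (4).

If (1) fails in degree $j\le k$, then (S1) gives a string $[a,b]$ with $a\le j$ and $b\le n-j-1$. By Proposition \ref{PropositionMain}, there is a flag of cardinality at most $k$ and weight less than $n$. Thus (4) implies (1).

Finally, assume (1), and let $j\le k$. Choose $\eta\in\K_A$, so that $\ell+\varepsilon\eta\in\K_A$ for all $\varepsilon>0$. By (1) in degree $j-1$, the map $\ell^{n-2j+1}\colon A^j\to A^{n-j+1}$ is surjective. Its kernel $U$ is therefore the limit of the corresponding kernels for $\ell+\varepsilon\eta$, and the form in (2) is positive semidefinite on $U$. The form is nondegenerate on $A^j$, and $A^j=U\oplus\ell A^{j-1}$ is an orthogonal decomposition. Hence the form is positive definite on $U$.
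\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremSummands}]
Put $k=|\F|$ and $\ell=\ell_z$. The ideal $x_\F A$ is a shift of the Lefschetz $A$-module $A_\F$, and its lowest graded piece is spanned by $x_\F$. Let $b$ be the highest degree of $W_\F$. By Theorem \ref{TheoremAHL}(1), the module $W_\F$ satisfies the hard Lefschetz theorem of degree $k+b$ for $\ell$. In particular, $b-k$ is the largest exponent $m$ with $\ell^mx_\F\neq0$. By Lemma \ref{LemmaVanishing} and the semi-smallness of $R$, this exponent is $n-2k$. Thus $k+b=n$.

It follows that $W_\F$ has a Lefschetz decomposition whose primitive spaces are subspaces of the primitive spaces of $A$. The Hodge--Riemann forms of $\ell$ are definite on these subspaces. So the Poincar\'e pairing is nondegenerate on $W_\F$, and $A=W_\F\oplus W_\F^\perp$.
\end{proof}

\end{document}
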